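\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Absence of thermal phase separation in a miscible mixture of two interacting Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hartree-Fock and Popov theories predict that a balanced Bose mixture, miscible in its ground state, can demix on heating. We prove that this transition does not occur in the symmetric two-component Bose-Hubbard model with $0\le U_{12}<U$, nor in a class of continuum gases that realizes every pair of scattering lengths $0\le a_{12}<a$. In any dimension, and at any density and positive temperature, the exact free energy has a strict minimum at zero magnetization, and equilibrium states contain no polarized domains. No expansion in the interaction is made, so the result includes the critical region and mixtures arbitrarily close to the miscibility threshold. The proof identifies the magnetization with a drift of infinite world lines in imaginary time, and shows that an excess of intra-species repulsion forbids this drift.
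\end{abstract}

\maketitle

\textit{Introduction.---}Whether two quantum fluids mix is one of the first questions to ask about their phase diagram. For two Bose gases with equal masses and equal intra-species couplings $g$, mean-field theory gives a mixed ground state when the inter-species repulsion satisfies $g_{12}<g$ \cite{book,Ho}. The situation at finite temperature has remained controversial. Van Schaeybroeck found within Hartree-Fock theory that heating can separate the condensates even if $\delta g=g-g_{12}>0$ \cite{VS}. Ota, Giorgini and Stringari included spin and density fluctuations at the level of Popov theory and obtained a first-order magnetic transition \cite{OGS,OG}. For sodium, where $\delta g/g=0.07$, they placed it at $0.71$ times the condensation temperature $T_\mathrm{BEC}$. A recent self-consistent Hartree-Fock-Bogoliubov calculation also finds a thermal instability \cite{Chen}. The path-integral Monte Carlo study of Spada \textit{et al.} \cite{Spada}, by contrast, found no such transition and suggested that the zero-temperature criterion survives. That evidence concerns finite systems at selected parameters, and its authors leave the close vicinity of $T_\mathrm{BEC}$ open. Exact results on the polarization are available for spin-independent forces \cite{Suto,EL}, which correspond to the threshold $\delta g=0$.

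In this Letter we prove that a balanced symmetric mixture with $\delta g>0$ is miscible at every positive temperature. The theorem holds in the thermodynamic limit for microscopic lattice and continuum Hamiltonians, with no smallness assumption. For these models it disproves the transition of Refs.~\cite{VS,OGS,OG} and establishes the absence of demixing suggested in Ref.~\cite{Spada}. We combine Feynman's world lines \cite{Ginibre} with the loop representations of quantum magnets due to T\'oth, Aizenman and Nachtergaele, and Ueltschi \cite{Toth,AN,Ueltschi}. Ueltschi related spin correlations to the vertical direction of a loop, and suggested that correlations of this direction should decay. Our main steps are two constraints on infinite loops. The first comes from a local surgery and a counting argument, in the spirit of Burton and Keane \cite{BK}. The second comes from the positivity of the density matrix.

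\par
\textit{Model and miscibility theorem.---}We label the two species by a spin $s=\pm1$ and write $N=N_1+N_2$ and $M=N_1-N_2$. The bosons occupy a cube $\Lambda$ of side $L$ and volume $V$, in either $\mathbb{R}^d$ or $\mathbb{Z}^d$. On the lattice, spatial integrals are sums. Distances are measured in the maximum norm, and $\beta=1/T$. The Hamiltonian is
\begin{equation}\label{H}
H=-\sum_i\Delta_i+\sum_{i<j}\left[v(x_i-x_j)-w(x_i-x_j)\Pi_{ij}\right],
\end{equation}
where $\Delta$ is the Neumann Laplacian and $\Pi_{ij}$ projects spins $i,j$ onto $(|{+-}\rangle+|{-+}\rangle)/\sqrt2$. The functions $v$ and $w$ are even, bounded, and zero beyond a range $r_0$. We assume
\begin{equation}\label{hyp}
0\le w\le v,\qquad w\ge w_0>0\ \text{ near }x=0 .
\end{equation}
On the lattice the second condition means $w(0)>0$. The Hamiltonian conserves $N_1$ and $N_2$ and is symmetric between the species.

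Two cases are of direct interest. On the lattice, take $v=U\delta_{x,0}$ and $w=(U-U_{12})\delta_{x,0}$. Two bosons on the same site have a symmetric spin state, so Eq.~\eqref{H} is the standard two-component Bose-Hubbard model, and Eq.~\eqref{hyp} reads $0\le U_{12}<U$. This model is also the usual lattice regularization of contact forces \cite{MC}. In the continuum, like atoms interact through $v$. Unlike atoms interact through $v-w$ in even partial waves and through $v$ in odd ones. In $d=3$ the scattering lengths $a$ and $a_{12}$ are thus those of $v$ and $v-w$. Taking for $v$ a soft sphere of radius $2a$, and for $w$ a multiple of $v$, gives any $0\le a_{12}<a$.

We fix $T>0$ and the chemical potential $\mu$, and define
\begin{equation}
Z_h=\Tr e^{-\beta(H-\mu N-hM)},\qquad p_L(h)=\frac{\ln Z_h}{\beta V}.
\end{equation}
We tile $\Lambda$ by cubic blocks $B$ of side $R$ and volume $|B|$, with $L$ and $R$ powers of two. The particle number and magnetization of a block are $N_B$ and $M_B$, and an overline denotes the average over blocks. The pair interaction is a nonnegative operator, so decoupling the blocks lowers the energy: $H\ge\sum_BH_B$. Hence $p_L$ decreases to a limit $p(h)\ge0$, which is convex and even in $h$. By the equivalence of ensembles \cite{Ruelle}, the Helmholtz free energy per volume at density $n$ and magnetization density $m$ is
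\begin{equation}\label{f}
f(n,m)=\sup_{\mu,h}\left[\mu n+hm-p\right].
\end{equation}

We call a sequence of states commuting with $N$ an \textit{equilibrium sequence} if its grand potential $\Omega_L=\langle H-\mu N\rangle-T\mathcal{S}$, with $\mathcal{S}$ the entropy, satisfies $\Omega_L/V\to-p(0)$. Examples are the Gibbs states at $h=0$, and the canonical states with $N_1=N_2$ at a density corresponding to $\mu$.

\textbf{Theorem.} \textit{Assume Eq.~\eqref{hyp}. For every $d\ge1$, $T>0$ and $\mu$, the spontaneous magnetization vanishes:}
\begin{equation}\label{T1}
m_*\equiv\lim_{h\downarrow0}\frac{p(h)-p(0)}{h}=0 .
\end{equation}
\textit{At every density $n>0$,}
\begin{equation}\label{T2}
f(n,m)>f(n,0)\quad\text{for }0<|m|\le n .
\end{equation}
\textit{Every equilibrium sequence satisfies}
\begin{equation}\label{T3}
\lim_{R\to\infty}\limsup_{L\to\infty}\ \overline{\langle|M_B|\rangle}/|B|=0 .
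\end{equation}

A mixture separated into domains of magnetization $\pm m_0$ would have $m_*\ge m_0$ and a free energy constant on $[-m_0,m_0]$. Equation~\eqref{T3} also excludes polarized domains whose size diverges more slowly than $L$.

\par
\textit{Local magnetization.---}We begin with some thermodynamic bounds. The letter $C$ denotes constants that depend only on $d,T,\mu,v,w$, while $C_R$ may also depend on $R$.

The pair interaction is at least $v(1-\Pi)$, so two nearby atoms of the same species cost at least $w_0$. Dividing $\Lambda$ into small enough cells $c$, we get $H\ge\frac14w_0\sum_cN_c^2-\frac12w_0N$. The Cauchy-Schwarz inequality then gives, for every $R$,
\begin{equation}\label{stab}
\sum_BN_B^2/|B|\le C(H+N).
\end{equation}
The same quadratic repulsion makes the partition function of a unit cube finite at every temperature and chemical potential. Decoupling into unit cubes yields, for each fixed $z$,
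\begin{equation}\label{trace}
\ln\Tr e^{-\beta H/2+zN}=O(V).
\end{equation}
Let $\langle\cdot\rangle_h$ be the Gibbs state in a field $|h|\le1$. We apply Jensen's inequality to $\langle e^{\beta H/2+N}\rangle_h$ and use $Z_h\ge1$. With Eqs.~\eqref{stab} and \eqref{trace}, this gives
\begin{equation}\label{apriori}
\langle H+N\rangle_h\le CV,\qquad\overline{\langle N_B^2\rangle_h}\le C|B|^2 .
\end{equation}

\textbf{Lemma 1.} \textit{Write $y_+=\max(y,0)$. In every equilibrium sequence,}
\begin{equation}\label{L1}
\lim_{R\to\infty}\limsup_{L\to\infty}\ \overline{\left\langle\left(|M_B|/|B|-m_*\right)_+\right\rangle}=0 .
\end{equation}

\textit{Proof.} Put $A_B=(|M_B|-m_*|B|)_+$ and take $\lambda>0$. The Gibbs variational principle and block decoupling give
\[
\lambda\sum_B\langle A_B\rangle-\Omega_L\le T\sum_B\ln\Tr e^{-\beta(H_B-\mu N_B-\lambda A_B)} .
\]
The operator $M_B$ commutes with $H_B$, and
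\[
e^{\beta\lambda A_B}\le1+\sum_\pm e^{\beta\lambda(\pm M_B-m_*|B|)}.
\]
The right-hand side of the first inequality, divided by $V$, is therefore at most
\[
\max\{p_R(0),\,p_R(\lambda)-\lambda m_*\}+T\ln3/|B|.
\]
Letting $L\to\infty$ and then $R\to\infty$ bounds the quantity in Eq.~\eqref{L1} by $[p(\lambda)-p(0)]/\lambda-m_*$. This vanishes as $\lambda\downarrow0$. $\square$

We shall prove Eq.~\eqref{T1} by contradiction, so \textit{suppose from now on that $m_*>0$}. We select the magnetized phase with the vanishing field
\begin{equation}\label{hL}
h=h_L=[p_L(0)-p(0)]^{1/2}+1/L .
\end{equation}
These Gibbs states form an equilibrium sequence, since $\Omega_L/V=-p_L(0)+O(h)$ by Eq.~\eqref{apriori}. Convexity and $p_L(h)\ge p(h)\ge p(0)+m_*h$ give
\[
\frac{\langle M\rangle_h}{V}\ge\frac{p_L(h)-p_L(0)}{h}\ge m_*-h .
\]
Using Lemma 1 and the identity $|y|=2y_+-y$, we conclude that the magnetization of a large block is concentrated at $m_*$:
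\begin{equation}\label{conc}
\epsilon_R\equiv\limsup_{L\to\infty}\ \overline{\left\langle\left|M_B/|B|-m_*\right|\right\rangle_h}\ \xrightarrow[R\to\infty]{}\ 0 .
\end{equation}

\par
\textit{World lines and their drift.---}We expand $e^{-\beta H}$ in powers of $w\Pi$ and use the Feynman-Kac formula for the spin-independent part. A configuration $\omega$ consists of a particle number $N$, a permutation $\pi$, paths $\xi_i:[0,\beta]\to\Lambda$ from $x_i$ to $x_{\pi(i)}$, and finitely many \textit{bars}. A bar joins two paths $i<j$ at a time $t$. The weight is
\begin{align}\label{nu}
\nu(d\omega)={}&\frac{e^{\beta\mu N}}{N!}\prod_idx_i\,W^\beta_{x_i,x_{\pi(i)}}(d\xi_i)\nonumber\\
&\times e^{-\sum_{i<j}\int_0^\beta v(\xi_i-\xi_j)dt}\nonumber\\
&\times\prod_{\rm bars}\tfrac12w(\xi_i(t)-\xi_j(t))\,dt .
\end{align}
Here $W^t_{x,y}$ is the measure on Brownian or random-walk paths from $x$ to $y$, with total mass $e^{t\Delta}(x,y)$.

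Each bar carries the operator $2\Pi$. Its matrix element is one if the two incoming spins are opposite and the two outgoing spins are opposite, and zero otherwise. At each bar, cut both paths, join the two lower ends, and join the two upper ends. Also join the end of path $i$ to the start of path $\pi(i)$. This produces $\ell(\omega)$ closed loops. The allowed spin assignments are exactly the orientations of these loops, with $s=+1$ where a loop runs upward in time. Therefore
\begin{equation}\label{loops}
Z_h=\int\nu(d\omega)\sum_{\rm orientations}e^{\beta hM}.
\end{equation}
All terms are nonnegative. They define a probability $\PP_h$, with expectation $\EE_h$, which reproduces the Gibbs distribution of positions and spins at each fixed time. At $h=0$ the weight of $\omega$ is $2^{\ell(\omega)}\nu(d\omega)$.

We call the $N$ points at time zero \textit{beads}, and write $i\in B$ if $x_i\in B$. Let $s_i$ be the spin of bead $i$, and let $Si$ be the next bead along its oriented loop. The map $S$ is a permutation.

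We also need quantities that ignore the orientation. Leave bead $i$ upward or downward, and follow its loop through $K$ further beads, counting repetitions. On this \textit{journey}, record $+1$ for each bead crossed upward and $-1$ for each bead crossed downward. Let $D_i^+(K)$ and $D_i^-(K)$ be the mean records of the upward and downward journeys. They depend only on $\omega$.

To pass to infinite volume, fix $R$ and choose a block $B$ uniformly at random. Retain the following data: the number $N_B$, the spins $s_{S^ki}$, and the indicators of the relations $S^ki=j$, for all $i,j\in B$ and $k\in\mathbb{Z}$. The beads of $B$ are renumbered in the order of their labels. At bounded $N_B$ these data lie in a compact product space. By Eq.~\eqref{apriori}, their law under $\PP_{h_L}$ therefore converges along a subsequence to a law $\PP_*$, which depends on $R$. Probabilities of events involving finitely many $k$ converge. By the bound on $N_B^2$, so do expected numbers of beads with a property involving finitely many $k$. Moreover,
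\begin{equation}\label{star}
\EE_*N_B^2\le C|B|^2,\qquad\EE_*\big|M_B-m_*|B|\big|\le\epsilon_R|B| .
\end{equation}

In the limit, we call a bead $i$ \textit{infinite} if $S^ki\ne i$ for all $k\neq0$. Two infinite beads of $B$ lie on the same \textit{strand} if $j=S^ki$ for some $k$. This is an equivalence relation, and the orientation orders the beads of each strand. Let $I$ be the total spin of the infinite beads of $B$.

\textbf{Lemma 2.} \textit{Under $\PP_*$, almost surely every bead of $B$ has a drift $\theta_i\in[-1,1]$ such that}
\begin{equation}\label{drift}
\lim_{K\to\infty}D_i^\pm(K)=\pm s_i\theta_i .
\end{equation}
\textit{In addition,}
\begin{equation}\label{I}
\EE_*\big|I-m_*|B|\big|\le\epsilon_R|B| .
\end{equation}
\textit{Let $\mathcal{D}$ be the event that some infinite bead of $B$ has $\theta_i\ne0$. For all large $R$, $\PP_*(\mathcal{D})\ge c_0$, with $c_0>0$ independent of $R$.}

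\textit{Proof.} Consider the expected number of beads of $B$ whose sequence $(s_{S^ki})_{k\in\mathbb{Z}}$ lies in a given set. This defines a finite measure on sequences. It is shift invariant, because at finite $L$ the block average is a sum over all beads and $S$ permutes them. The same holds for beads on loops of any given finite length, and hence, by subtraction, for infinite beads. By Birkhoff's ergodic theorem, the forward and backward averages of the sequence converge to one and the same limit $\theta_i$, and
\begin{equation}\label{birk}
\EE_*\sum_{i\in B,\ \rm infinite}\theta_i=\EE_*I .
\end{equation}
A journey along the orientation records the spins, and a journey against it records their negatives. This gives Eq.~\eqref{drift}.

Next, at finite $L$, reverse every loop that has at most $K$ beads and has a bead in $B$. This involution changes $M$ by at most $2KN_B$. Its effect on the weight in Eq.~\eqref{loops} thus disappears as $h_L\to0$. Letting $K\to\infty$ afterwards shows that $I+J$ and $I-J$ have the same law under $\PP_*$, where $J=M_B-I$. The triangle inequality and Eq.~\eqref{star} give Eq.~\eqref{I}.

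For large $R$ we now have $\EE_*I\ge m_*|B|/2$. By Eq.~\eqref{birk} and the Cauchy-Schwarz inequality,
\[
(m_*|B|/2)^2\le\PP_*(\mathcal{D})\,\EE_*N_B^2\le C|B|^2\,\PP_*(\mathcal{D}).\quad\square
\]

\par
\textit{Reconnection of world lines.---}Equation~\eqref{drift} says that the two journeys from a typical bead have opposite mean records. A new bar between two beads makes the downward journey of one into the upward journey of the other. Since $w>0$, such a bar has a finite cost, and this restricts the possible drifts.

\textbf{Lemma 3.} \textit{For each $R$, almost surely under $\PP_*$, any two infinite beads $i,j\in B$ on different strands satisfy}
\begin{equation}\label{L3}
s_i\theta_i+s_j\theta_j=0 .
\end{equation}

\textit{Proof.} There are four steps.

(1) \textit{Regular blocks.} Let $B^{(r)}$ be the set of points within distance $r$ of $B$, and fix $0<\tau<\min(1,\beta/2)$. We call $B$ \textit{regular} if
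\begin{itemize}
\item[(a)] $B^{(3)}\subset\Lambda$;
\item[(b)] $\int_0^\tau\#\{k:\xi_k(t)\in B^{(2+r_0)}\}\,dt\le1$;
\item[(c)] no path starting in $B$ has a bar during $(0,\tau)$;
\item[(d)] every path starting in $B$ is in $B^{(1)}$ at time $\tau$.
\end{itemize}
Condition (a) fails for a vanishing fraction of the blocks. By Markov's inequality and Eq.~\eqref{apriori}, (b) fails for an expected fraction at most $C_R\tau$. The expected number of bars in $(0,\tau)$ is $\tau\langle\sum_{i<j}w\Pi_{ij}\rangle_h$. This is at most $C\tau V$, by Eq.~\eqref{apriori} with $R=1$ and the finite range of $w$. So (c) also fails for an expected fraction at most $C_R\tau$.

For (d), let $N_{\rm far}$ count the paths with $|\xi_i(\tau)-x_i|>1$. Then
\[
Z_h\,\EE_h\tau^{-N_{\rm far}}=\Tr\Gamma\,e^{-(\beta-\tau)H+\beta\mu N+\beta hM}.
\]
The kernel of $\Gamma$ is that of $e^{-\tau H}$, multiplied by $1/\tau$ for each particle displaced by more than one. Because the interaction is nonnegative, the kernel of $e^{-\tau H}$, as a matrix in spin space, has norm at most $\prod_ie^{\tau\Delta}(x_i,y_i)$. A free path is displaced by more than one with probability at most $2d\tau$. The Schur test therefore gives $\|\Gamma\|\le(1+2d)^N$ in the $N$-particle sector. Equation~\eqref{trace} and Jensen's inequality yield $\EE_hN_{\rm far}\le CV/\ln(1/\tau)$.

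Altogether, as $L\to\infty$ the expected fraction of irregular blocks is at most
\begin{equation}\label{irr}
\eta(\tau)=C_R\left[\tau+1/\ln(1/\tau)\right].
\end{equation}

(2) \textit{The surgery.} Fix $\delta>0$ and $K\ge4/\delta$. We call a bead $i$ a \textit{kink} if $|D_i^+(K)+D_i^-(K)|\ge\delta/2$. We call two beads $i<j$ of one block a \textit{mismatched pair} if
\[
|D_i^-(K)+D_j^-(K)|\ge\delta
\]
and neither $i$ nor $j$ is among the $K$ beads met on either of their downward journeys. Let $X(\omega)$ be the number of regular blocks containing a mismatched pair, and let $Y(\omega)$ be the number of kinks.

In a block counted by $X$, take the lexicographically first mismatched pair. Replace $\xi_i$ and $\xi_j$ on $(0,\tau)$ by paths in $B^{(2)}$ with the same endpoints, and add one bar between them in this time interval. Call the result $\omega'$. By (c) and the definition of the pair, neither downward journey passes through the new bar, so both are unchanged. The upward journey from $i$ now crosses the bar, descends through $j$, and continues as the downward journey from $j$. The new $D_i^+$ thus differs from $D_j^-$ by at most $2/K$, and $i$ is a kink of $\omega'$.

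The other effects of the surgery are bounded. The number of loops changes by at most one. A journey can change only if it starts within $K$ steps of $i$ or $j$ along an old loop, and there are at most $4K+2$ such beads. Regularity can be lost only in $B$, or through (b) in at most $C$ neighboring blocks. For $0<\gamma\le1$, the function $\Psi=\gamma X-Y$ therefore obeys
\[
\Psi(\omega')\ge\Psi(\omega)-(8K+4+C).
\]
Set $\lambda_K=\ln2/(8K+4+C)$. For $0\le\lambda\le\lambda_K$, the weight $\Phi_\lambda=2^\ell e^{\lambda\Psi}$ satisfies
\begin{equation}\label{Phi}
\Phi_\lambda(\omega')\ge\Phi_\lambda(\omega)/4 .
\end{equation}

(3) \textit{The cost of the surgery.} Fix $B$ and $i<j$. Let $E$ be the event that $B$ is regular and has $(i,j)$ as its first mismatched pair. Let $E'$ be the event that $i,j\in B$, that $i$ is a kink, and that the only bar on either path during $(0,\tau)$ is a single bar joining them.

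Now fix the whole configuration except the two path segments on $(0,\tau)$ and the bars attached to them. In particular, their endpoints $x_i,x_j,y_i,y_j$ are fixed. Suppose the fixed data are compatible with $E$, and omit the factors of $\nu$ that depend only on these data. Since $v\ge0$, the remaining mass of $E$ is at most
\[
e^{\tau\Delta}(x_i,y_i)\,e^{\tau\Delta}(x_j,y_j),
\]
which is bounded uniformly in $L$ at fixed $\tau$. By (b), the mass of the possible results $\omega'\in E'$ is at least
\begin{align*}
&e^{-3\|v\|_\infty}\int W^\tau_{x_i,y_i}(d\xi_i)\,W^\tau_{x_j,y_j}(d\xi_j)\\
&\qquad\times\mathbf{1}[\xi_i,\xi_j\subset B^{(2)}]\int_0^\tau\tfrac12w(\xi_i-\xi_j)\,dt .
\end{align*}
Restrict $t$ to $[\tau/3,2\tau/3]$. At that time, restrict both paths to a fixed small ball in $B$ (a fixed site on the lattice), so that $w\ge w_0$. The heat kernel killed outside $B^{(2)}$ is positive and continuous in the interior, and by (d) all endpoints lie in the compact set $B^{(1)}$. The last display thus has a positive lower bound that is uniform in the endpoints.

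The ratio of the two masses is therefore at least some $c_1(R,\tau)>0$, independent of $K$ and $L$. Integrating over the fixed data and using Eq.~\eqref{Phi}, we obtain
\[
\int_{E'}\Phi_\lambda\,d\nu\ge\frac{c_1}{4}\int_E\Phi_\lambda\,d\nu .
\]
We sum over $B,i,j$. The indicators of $E$ add up to $X$. Those of $E'$ add up to at most $Y$, because the kink $i$ determines both $B$ and $j$. With the choice $\gamma=\min(1,c_1/4)$, we get $\int\Psi\,\Phi_\lambda\,d\nu\le0$.

This says that $\frac{d}{d\lambda}\EE_0e^{\lambda\Psi}\le0$ on $[0,\lambda_K]$. Differentiation is allowed because $|\Psi|\le N$ and Eq.~\eqref{trace} holds. Hence
\begin{equation}\label{expb}
\EE_0\,e^{\lambda_K\Psi}\le1 .
\end{equation}

(4) \textit{Transfer to the magnetized phase.} Since $Z_h\ge Z_0$, we have $d\PP_h/d\PP_0\le e^{\beta hN}$. Equation~\eqref{expb} then gives $\EE_he^{\lambda_K\Psi-\beta hN}\le1$, and by Jensen's inequality
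\begin{equation}\label{transfer}
\gamma\,\EE_hX\le\EE_hY+\beta h\langle N\rangle_h/\lambda_K .
\end{equation}
For $h=h_L$ and fixed $K$, the last term is $o(V)$. We divide by the number of blocks and let $L\to\infty$ along the chosen subsequence:
\begin{align*}
&\PP_*(B\text{ contains a mismatched pair})\\
&\qquad\le\eta(\tau)+\gamma^{-1}\,\EE_*\#\{\text{kinks in }B\}.
\end{align*}
Now let $K\to\infty$, recalling that $\gamma$ does not depend on $K$. The last term vanishes by Eq.~\eqref{drift} and dominated convergence. Two infinite beads on different strands with $|s_i\theta_i+s_j\theta_j|>\delta$ form a mismatched pair for all large $K$. By Fatou's lemma, such beads exist with probability at most $\eta(\tau)$. Sending $\tau\to0$ and then $\delta\to0$ proves Eq.~\eqref{L3}. $\square$

Three numbers whose pairwise sums vanish are all zero. Lemma 3 therefore implies that, \textit{on the event $\mathcal{D}$, the block meets at most two strands}, however large it is.

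\par
\textit{Magnetization of a single strand.---}It remains to rule out that one or two strands carry the whole magnetization of a large block. If they did, reversing part of a strand would change $M_B$ macroscopically. The reversed configuration contributes to an off-diagonal element of the density matrix, and such elements are bounded by diagonal ones. We show that this conflicts with Eq.~\eqref{conc}.

\textbf{Lemma 4.} \textit{Let $\mathcal{H}$ be the event that the beads of some strand in $B$ have total spin at least $m_*|B|/4$. Then $\PP_*(\mathcal{H})\to0$ as $R\to\infty$.}

\textit{Proof.} Let $q=\lfloor m_*|B|/12\rfloor$, with $R$ large enough that $q\ge1$, and fix $b>0$. Let $G$ be the projector onto $N_B\le b|B|$ and $M_B\le m_*|B|-q$. Define
\[
O=\sum_{i\ne j}\mathbf{1}[x_i,x_j\in B]\,\sigma_i^-\sigma_j^+ ,
\]
where $\sigma^\pm$ raise and lower a spin. This operator is Hermitian, commutes with $N_B$ and $M_B$, and satisfies $O\le N_B^2$. Hence
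\begin{equation}\label{pos}
\langle GO\rangle_h\le b^2|B|^2\,\PP_h(M_B\le m_*|B|-q).
\end{equation}
The expansion of $Z_h\langle GO\rangle_h$ has the same measure $\nu$ as Eq.~\eqref{loops}, and all its terms are nonnegative. It is summed over $i\ne j$ in $B$. At time zero the spin now jumps from $+$ to $-$ at bead $i$, and from $-$ to $+$ at bead $j$. We evaluate $G$ and $M$ just after time zero.

Take an ordinary oriented configuration with distinct beads $i,j\in B$ such that $s_i=s_j=+1$. Suppose that $j=S^ki$, with $k\ge1$ minimal and $k\le K$. Let $u(i,j)$ be the total spin of those beads among $i,Si,\dots,S^{k-1}i$ that lie in $B$. Reversing the arc from $i$ to $j$ produces exactly the two jumps above. It replaces $M_B$ by $M_B-2u(i,j)$ and changes $M$ by at most $2K$. For given $\omega,i,j$, this map on spin assignments is injective.

Let $\mathcal{N}_K$ be the number of such pairs with
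\[
M_B-2u(i,j)\le m_*|B|-q,
\]
and set $\mathcal{N}_K=0$ if $N_B>b|B|$. The injection shows that
\[
\EE_h\mathcal{N}_K\le e^{2\beta hK}\langle GO\rangle_h .
\]
We average over blocks, let $L\to\infty$, and then let $K\to\infty$. By monotone convergence and Eqs.~\eqref{pos} and \eqref{star},
\begin{equation}\label{pairs}
\EE_*\mathcal{N}_\infty\le b^2|B|^2\,\epsilon_R|B|/q .
\end{equation}

On the event $\mathcal{H}$, some strand has total spin at least $3q$ in $B$. List its beads in $B$ in order. For $1\le r\le3q$, let $i_r$ be the bead at which the running sum of their spins first reaches $r$. Then $s_{i_r}=+1$, and $u(i_r,i_{r'})=r'-r$ for $r<r'$. The choices $r\le q$ and $r'>2q$ give $q^2$ pairs with $u>q$. All of them count in $\mathcal{N}_\infty$, provided that $N_B\le b|B|$ and $M_B\le m_*|B|+q$. Markov's inequality, with Eqs.~\eqref{star} and \eqref{pairs}, gives
\[
\PP_*(\mathcal{H})\le\frac{C}{b^2}+\frac{\epsilon_R|B|}{q}\left(1+\frac{b^2|B|^2}{q^2}\right).
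\]
As $R\to\infty$, we have $|B|/q\to12/m_*$ and $\epsilon_R\to0$. Letting $b\to\infty$ afterwards proves the lemma. $\square$

\par
\textit{Absence of magnetic phase separation.---}We can now prove the theorem. On the event $\mathcal{D}$ the block meets at most two strands. If also $I\ge m_*|B|/2$, one of them carries spin at least $m_*|B|/4$, so $\mathcal{H}$ occurs. Lemma 2 therefore gives, for all large $R$,
\begin{equation}
0<c_0\le\PP_*(\mathcal{D})\le\frac{2\epsilon_R}{m_*}+\PP_*(\mathcal{H}).
\end{equation}
The right-hand side tends to zero by Eq.~\eqref{conc} and Lemma 4. This contradiction proves Eq.~\eqref{T1}. Equation~\eqref{T3} is then Lemma 1 with $m_*=0$.

To obtain Eq.~\eqref{T2}, note that at $m=0$ the supremum in Eq.~\eqref{f} is attained at $h=0$ and some finite $\mu$. Indeed, $p$ is smallest at $h=0$ and is nonnegative. For $\mu>0$, constant one-species trial states also give $p\ge\mu^2/(2\int v)$. Using the maximizing $\mu$ in Eq.~\eqref{f}, we find for $h>0$
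\begin{equation}
f(n,m)-f(n,0)\ge h|m|-[p(h)-p(0)].
\end{equation}
By Eq.~\eqref{T1}, this is positive for small $h$ whenever $m\neq0$. The theorem is proved.

The predictions of Ref.~\cite{OGS} depend on the interactions only through $a$ and $a_{12}$, so they apply to the Hamiltonians \eqref{H}. In particular, the theorem covers the parameters $\delta g/g=0.07$ and $gn/T_\mathrm{BEC}=0.1$ used there, and excludes the transition at $0.71\,T_\mathrm{BEC}$.

A power-counting estimate, which is not part of the proof, indicates how the approximation can fail. Fix $T<T_\mathrm{BEC}$ and set $\delta g=0$. The Popov free energy of Ref.~\cite{OGS} is then flat in $m$ while both species are condensed. When the minority density falls by a small amount $y$ below its critical value, this free energy changes by $-\alpha_1g^{3/2}y+\alpha_2y^3$, with $\alpha_1,\alpha_2>0$ independent of $g$. The polarized minimum thus has a depth of order $g^{9/4}$. This is smaller than the terms of order $g^2$ that the theory omits.

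\par
\textit{Conclusion.---}For the Hamiltonians \eqref{H}, any excess of intra-species over inter-species repulsion keeps a balanced Bose mixture mixed at every positive temperature. The proof assumes nothing about condensation. It applies equally to superfluid, normal and critical states, and at first-order transitions of the total density, such as those found in lattice mixtures \cite{Kato}.

Some questions remain open. In the continuum, the proof needs bounded potentials and uses the fact that only the even partial waves of unlike atoms feel the weaker repulsion. It therefore does not literally cover the hard spheres simulated in Ref.~\cite{Spada}, although it covers gases with the same scattering lengths. The theorem gives no rate in Eq.~\eqref{T1}, and so does not decide whether the spin susceptibility is finite at the critical point. Finally, loop reversal relies on the symmetry between the species. Mixtures with unequal masses, intra-species couplings or populations require a different argument.

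\end{document}
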